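\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,tikz,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]

\newcommand{\da}{\hspace{-2pt}\downarrow}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\exboard}{%
\fill[lightgray] (3,0) rectangle (4,3);
\fill[lightgray] (1,2) rectangle (3,3);
\draw (0,0) grid (1,1);
\draw (1,0) grid (4,3);
\draw[very thick] (0,0)--(4,0) (1,2)--(4,2);}

\begin{document}

\title{The $m$-Factorization Theorem by insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldman, Joichi, and White factored the rook polynomial of a Ferrers board in the
falling factorial basis. Barrese, Loehr, Remmel, and Sagan, extending work of Briggs
and Remmel, did the same for $m$-level rook placements on any Ferrers board. We give
a short, self-contained proof of their theorem. Each linear factor comes from a hook
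of the board by way of a single insertion rule, and the only calculation is one
addition. The same rule proves their $p,q$-analogue. We also show that the $m$-level
theorem is an average of instances of the classical one.
\end{abstract}

\section{Introduction}
\label{i}

The results in this note all descend from the Factorization Theorem of Goldman,
Joichi, and White~\cite{gjw}, so we begin by recalling it. Write $(i,j)$ for the cell
in column $i$ and row $j$ of the first quadrant, with rows numbered from the bottom.
Given integers $0\le b_1\le\dots\le b_n$, the \emph{Ferrers board}
$B=(b_1,\dots,b_n)$ is the set of cells $(i,j)$ with $1\le i\le n$ and
$1\le j\le b_i$. It is considered to have $n$ columns even if some have height zero.
Let $r_k(B)$ be the number of ways to put $k$ rooks on $B$ in distinct rows and
distinct columns, and let $x\da_e=x(x-1)\cdots(x-e+1)$.

\begin{thm}[Factorization Theorem~\cite{gjw}]
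\label{gjw}
Every Ferrers board $B=(b_1,\dots,b_n)$ satisfies
$$
\sum_{k=0}^n r_k(B)\, x\da_{n-k}=\prod_{j=1}^n (x+b_j-j+1).
$$
\end{thm}

Now fix an integer $m\ge1$ and, starting at the bottom, group the rows into
\emph{levels} of $m$ consecutive rows. Briggs and Remmel~\cite{br} studied sets of
rooks lying in distinct levels and distinct columns. These are the \emph{$m$-level
rook placements}, which we will just call \emph{placements}. Let
$$
r_{k,m}(B)=\text{the number of placements of $k$ rooks on $B$}.
$$
Our running example will be $B=(1,3,3,3)$ with $m=2$, where the nonzero values are
$r_{0,2}(B)=1$, $r_{1,2}(B)=10$, and $r_{2,2}(B)=15$. The appropriate falling
factorials are
$$
x\da_{e,m}=x(x-m)\cdots(x-(e-1)m),
$$
with $x\da_{0,m}=1$. We write an integer $b$ as $\lf b\rf_m+\rho_m(b)$, where the
\emph{floor} $\lf b\rf_m$ is a multiple of $m$ and the \emph{remainder} satisfies
$0\le\rho_m(b)<m$. A Ferrers board is \emph{singleton} if $\rho_m(b_j)=0$ whenever
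$\lf b_j\rf_m=\lf b_{j+1}\rf_m$.

\begin{thm}[\cite{br}]
\label{br}
Every singleton board $B=(b_1,\dots,b_n)$ satisfies
$$
\sum_{k=0}^n r_{k,m}(B)\, x\da_{n-k,m}=\prod_{j=1}^n (x+b_j-(j-1)m).
$$
\end{thm}

The $m$-Factorization Theorem of Barrese, Loehr, Remmel, and Sagan~\cite{blrs} covers
all Ferrers boards. Their proof reduces to the case where $x$ is a nonnegative
multiple of $m$, attaches $x$ rows below the board, and counts the placements of $n$
rooks on the enlarged board in two ways. The second count treats a block of columns
at a time. It finds one product for the placements that avoid the incomplete level
of the block and one for each column in which that level can be used, and then adds
these products and factors the sum. The same authors later deduced from
Theorem~\ref{br} a product indexed by levels instead of
columns~\cite[Theorem~26]{blrs2}. Both forms are reviewed in~\cite{bar}.

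Our aim is a proof with no enlarged board, no specialization of $x$, and no sum of
products to be factored. We remove a hook from the board and show that putting it
back contributes exactly one linear factor. Several of the ingredients have
precedents. For $m=1$ the hook is the last column, and we recover the familiar
recurrence whose $q$-form is due to Garsia and Remmel~\cite[Theorem~1.1]{gr}. Adding
up the weights of the extensions of one placement is the method used, on an enlarged
board, for file placements in~\cite[Theorem~6.1]{blrs}. And rooks are slid sideways
to make room for a higher rook in~\cite[Section~2.1]{blrs2}, in order to pass to a
singleton board. Our contribution is the choice of hook, which lets the induction
run directly on an arbitrary Ferrers board.

The proof is in the next section and uses no earlier result. In Section~\ref{pqa} we
apply the same insertion to the $p,q$-analogue. Section~\ref{av}, which is not needed
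for either proof, explains how the $m$-level theorem can also be obtained from
Theorem~\ref{gjw} and closes with a question.

\section{The $m$-Factorization Theorem}
\label{sec:mft}

A \emph{zone} of $B=(b_1,\dots,b_n)$ is a maximal interval $z$ of indices on which
$\lf b_j\rf_m$ is constant. Its \emph{remainder} is
$\rho_m(z)=\sum_{j\in z}\rho_m(b_j)$. Put
\begin{equation}
\label{h}
h_j=
\begin{cases}
\lf b_j\rf_m+\rho_m(z)&\text{if $j$ is the largest element of its zone $z$,}\\
\lf b_j\rf_m&\text{otherwise.}
\end{cases}
\end{equation}
In the running example the zones are $\{1\}$ and $\{2,3,4\}$, and
$(h_1,h_2,h_3,h_4)=(1,2,2,5)$.

\begin{thm}[$m$-Factorization Theorem~{\cite[Theorem~2.1]{blrs}}]
\label{mft}
Every Ferrers board $B=(b_1,\dots,b_n)$ satisfies
$$
\sum_{k=0}^n r_{k,m}(B)\, x\da_{n-k,m}=\prod_{j=1}^n (x+h_j-(j-1)m).
$$
\end{thm}

\begin{proof}
Give a placement with $e$ empty columns the weight $x\da_{e,m}$, so that the left
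side is the total weight of the placements on $B$. We induct on $n$, both sides being
$1$ when $n=0$. Put $f=\lf b_n\rf_m$, and let the \emph{hook} $H$ consist of the last
column of $B$ together with all cells of $B$ above row $f$. Then $|H|=h_n$. Removing
$H$ leaves a Ferrers board $C$ with $n-1$ columns. Its numbers~\eqref{h} are
$h_1,\dots,h_{n-1}$, because no floor has changed and only the last zone has lost its
remainder.

Take a placement $P$ on $C$ with $k$ rooks and $e=n-1-k$ empty columns. We can
\emph{keep} $P$ as a placement on $B$, which multiplies its weight by $x-em$. Or we
can \emph{insert} a rook: pick a cell of $H$ in a level not used by $P$, slide the
rooks in or to the right of its column one step right, and put a rook on that cell.
This preserves the weight. It can be done in $h_n-km$ ways, since each level used by
$P$ meets $H$ in $m$ cells.

Every placement on $B$ arises exactly once. If it avoids $H$, then it was kept.
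Otherwise, undo the insertion by removing its leftmost rook in $H$ and sliding the
rooks to the right of that one a step left. (If any rook slides, then the removed
rook occupied the single level above row $f$, so the sliding rooks are in rows at
most $f$ and land in $C$.) Hence passing from $C$ to $B$ multiplies the total weight
by
\[
(x-em)+(h_n-km)=x+h_n-(n-1)m.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.65]
\exboard
\fill (2.5,.5) circle(.22);
\node at (2,-.7) {keep};
\begin{scope}[xshift=5.7cm]
\exboard
\fill (3.5,.5) circle(.22);
\draw[thick,fill=white] (1.5,2.5) circle(.22);
\node at (2,-.7) {insert at $(2,3)$};
\end{scope}
\begin{scope}[xshift=11.4cm]
\exboard
\fill (3.5,.5) circle(.22);
\draw[thick,fill=white] (2.5,2.5) circle(.22);
\node at (2,-.7) {insert at $(3,3)$};
\end{scope}
\begin{scope}[xshift=17.1cm]
\exboard
\fill (2.5,.5) circle(.22);
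\draw[thick,fill=white] (3.5,2.5) circle(.22);
\node at (2,-.7) {insert at $(4,3)$};
\end{scope}
\end{tikzpicture}
\caption{The placements on $(1,3,3,3)$ arising from $P=\{(3,1)\}$ when $m=2$
\label{ins}}
\end{center}
\end{figure}

Figure~\ref{ins} illustrates the proof in our running example, with the hook shaded
and the inserted rook drawn in white. Here $C=(1,2,2)$, and $P=\{(3,1)\}$ has $k=1$
and $e=2$. Keeping $P$ multiplies its weight by $x-4$, and there are $5-2=3$
insertions. This accounts for the last factor in
$$
x\da_{4,2}+10\,x\da_{3,2}+15\,x\da_{2,2}=(x+1)\,x\,(x-2)(x-1).
$$

The proof also explains the two cases in~\eqref{h}. Removing hooks repeatedly cuts
$B$ into $n$ pieces, and $h_j$ is the size of the $j$th piece. For a singleton board
the pieces are the columns, so $h_j=b_j$ and we obtain Theorem~\ref{br}. Taking $m=1$
then gives Theorem~\ref{gjw}.

\section{The $p,q$-analogue}
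\label{pqa}

Theorems~\ref{gjw}, \ref{br}, and~\ref{mft} were given $p,q$-analogues in~\cite{rw},
\cite{br}, and~\cite{blrs}, respectively. We will prove the last of these by running
the same insertion with a finer weight. Let
$$
[a]=\frac{p^a-q^a}{p-q}
\qquad\text{and}\qquad
[x]\da_{e,m}=[x][x-m]\cdots[x-(e-1)m],
$$
where $p^x$ and $q^x$ may be treated as further indeterminates. Thus
$[a]=p^{a-1}+p^{a-2}q+\dots+q^{a-1}$ for an integer $a\ge0$, and in general
\begin{equation}
\label{add}
q^b[a]+p^a[b]=[a+b].
\end{equation}

Given a placement $P$ on $B$, say that a rook \emph{cancels} the cells of its level
which are strictly to its right. Let $\alpha_m(P)$, $\beta_m(P)$, and $\epsilon_m(P)$
count the uncancelled cells of $B$ which are, respectively, above the rook in their
column, below the rook in their column, and in an empty column. Following~\cite{br},
define
$$
r_{k,m}[B]=\sum_P p^{\beta_m(P)-(c_1+\dots+c_k)m}\,q^{\alpha_m(P)+\epsilon_m(P)},
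$$
where $P$ runs over the placements of $k$ rooks and $c_1<\dots<c_k$ are the columns
it occupies. For $i$ in a zone $z$, let $\rho_{i-1,m}(z)$ be the sum of $\rho_m(b_j)$
over all $j\in z$ with $j<i$. If $j$ is the largest element of its zone $z$, put
$$
F_j=q^{\rho_m(z)}[x+\lf b_j\rf_m-(j-1)m]
+\sum_{i\in z}p^{x+\lf b_i\rf_m-(i-1)m}\,q^{\rho_{i-1,m}(z)}\,[\rho_m(b_i)].
$$
For all other $j$, put $F_j=[x+\lf b_j\rf_m-(j-1)m]$.

\begin{thm}[{\cite[Theorem~3.3]{blrs}}]
\label{pqmft}
Every Ferrers board $B=(b_1,\dots,b_n)$ satisfies
$$
\sum_{k=0}^n p^{xk+m\binom{k+1}{2}}\,r_{k,m}[B]\,[x]\da_{n-k,m}=\prod_{j=1}^n F_j.
$$
\end{thm}

\begin{proof}
The $i$th rook from the left has $d_i=c_i-i$ empty columns to its left. So the left
side is the total weight of all placements on $B$ if one with $k$ rooks and $e$ empty
columns is given the weight
$$
[x]\da_{e,m}\ p^{\beta_m(P)}\,q^{\alpha_m(P)+\epsilon_m(P)}\prod_{i=1}^k p^{x-d_im}.
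$$
Induct on $n$ with $f$ and $C$ as before. The two formulas for $F_j$ agree in a zone
with remainder zero, so the factors for $C$ are $F_1,\dots,F_{n-1}$. Fix a placement
$P$ on $C$ with $k$ rooks and $e=n-1-k$ empty columns. We must show that the
placements arising from $P$ have total weight $F_n$ times that of $P$.

Let $z$ be the last zone of $B$ and let $T$ be the set of cells above row $f$, so that
$|T|=\rho_m(z)$. By the \emph{new column} we mean the column of the inserted rook, or
column $n$ if $P$ is kept. Deleting $T$ and the new column, and closing the gap,
returns $C$ and $P$. An inserted rook lies in $T$ or in column $n$, so it cancels
nothing outside $T$. The new column is occupied or last, so no old rook gains an
empty column on its left. Therefore the weight changes only by the contributions of
$T$ and the new column, which are as follows.
\begin{enumerate}
\item[(i)] Suppose $P$ is kept. The falling factorial gains the factor $[x-em]$. Each
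cell of $T$ contributes $q$, as does each of the $f-km$ uncancelled cells of column
$n$ outside $T$. The multiplier is $q^{\rho_m(z)+f-km}[x-em]$.

\item[(ii)] Suppose the rook is inserted outside $T$, that is, on one of those $f-km$
cells. Summed over its position, those cells contribute $[f-km]$. The rook
contributes $p^{x-em}$ and each cell of $T$ contributes $q$. The total multiplier is
$q^{\rho_m(z)}p^{x-em}[f-km]$.

\item[(iii)] Suppose the rook is inserted in column $i$ of $T$, with $u$ rooks to its
left. It contributes $p^{x-(i-1-u)m}$, and the uncancelled cells of its column
outside $T$ contribute $p^{f-um}$. The cells of $T$ to its left contribute
$q^{\rho_{i-1,m}(z)}$, those to its right are cancelled, and those in column $i$ give
$[\rho_m(b_i)]$ when summed over its position. The total multiplier is
$p^{x+f-(i-1)m}q^{\rho_{i-1,m}(z)}[\rho_m(b_i)]$.
\end{enumerate}
By~\eqref{add}, the multipliers in (i) and (ii) add up to
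$q^{\rho_m(z)}[x+f-(n-1)m]$. Those in (iii), for $i\in z$, are the remaining terms
of $F_n$.
\end{proof}

\section{Averaging over rows}
\label{av}

Although Theorem~\ref{mft} contains Theorem~\ref{gjw}, it is also a consequence of
it. A reader who takes the classical theorem for granted can argue as follows.

\begin{proof}[Second proof of Theorem~\ref{mft}]
Choose one row from each level, uniformly and independently. Deleting the other rows
of $B$ leaves a random Ferrers board $A=(a_1,\dots,a_n)$. A placement of $k$ rooks on
$B$ survives with probability $m^{-k}$, and the survivors are exactly the ordinary
rook placements on $A$. So $r_{k,m}(B)=m^k\,\bbE\,r_k(A)$. Applying
Theorem~\ref{gjw} to $A$ at $x/m$ and multiplying by $m^n$ gives
$$
\sum_{k=0}^n r_{k,m}(B)\,x\da_{n-k,m}=\bbE\prod_{j=1}^n(x+ma_j-(j-1)m).
$$

Consider a zone $z=\{s,\dots,t\}$ of $B$ with floor $f$, and put $y_j=x+f-(j-1)m$.
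Let $u$ be the number of its columns which reach the row chosen from the level just
above row $f$, so that $\bbE(mu)=\rho_m(z)$. The $j$th factor on the right is
$y_{j-1}$ for the last $u$ indices in $z$ and $y_j$ for the others. Hence the zone
contributes
$$
y_s\cdots y_{t-1}\cdot y_{t-u}=y_s\cdots y_{t-1}\,(y_t+mu).
$$
Different zones depend on different levels and so contribute independently. Taking
the expectation therefore just replaces each $mu$ by $\rho_m(z)$.
\end{proof}

This argument does not keep track of the statistics in Section~\ref{pqa}. Is there a
weighting of the choices of rows for which Theorem~\ref{pqmft} follows in the same
way from its case $m=1$?

\end{document}
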